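\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Survival in cones with partially reactive walls]{Survival asymptotics for Brownian motion in cones with partially reactive walls}
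\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behaviour of the heat kernel and of the survival probability for Brownian motion killed at a finite rate on or near a conical wall. The result has a power remainder. It covers the Robin problem on Lipschitz cones of any dimension, and $N$ particles on a line with arbitrary diffusivities and short-range reaction rates. For a planar wedge with any angle and any two positive reactivities we compute the amplitude explicitly. This answers an open question of Grebenkov and proves his conjectured formula for the amplitude at the vertex, as well as the exponent conjectured by Ye and Grebenkov. We also prove the predicted law for the density of the boundary local time near zero.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A diffusion-controlled reaction is modelled by a Brownian particle which is removed when it reacts with a wall. A reaction at the first contact corresponds to the Dirichlet condition, and a reaction at a finite rate to the Robin condition. The basic quantity is the probability $S(t,x)$ that a particle started at $x$ survives up to time $t$.

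The model case is the wedge $\Om=\{re^{i\theta}\,|\,r>0,\ 0<\theta<\al\}$ with $0<\al<2\pi$, where
\begin{equation}\label{robin}
\left\{\begin{array}{l}
\p_tS=\Delta S\quad\hbox{in }\Om,\qquad S|_{t=0}=1,\\
\p_nS+q_1S\,|_{\theta=0}=0,\qquad \p_nS+q_2S\,|_{\theta=\al}=0.
\end{array}\right.
\end{equation}
Here $n$ is the outward normal and $q_1,q_2>0$ are the reactivities. The Robin condition is not invariant under dilations, so the variables $r$ and $\theta$ do not separate.

We treat \eqref{robin} within the following setting. Let $d\ge2$, and let $\Om$ be either $\R^d$ or a \emph{Lipschitz cone}, which means that after a rotation
\[
\Om=\{(x',x_d)\,|\,x_d>\Lambda(x')\}
\]
with $\Lambda$ Lipschitz and positively homogeneous of degree one. The \emph{wall} is a nonempty closed cone $W\subsetneq\overline\Om$ with vertex $0$, and $d_W(x)=\dist(x,W)$. The reaction is described by a nonnegative measure $\mu$ on $\overline\Om$ through the form
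\[
\cE(u)=\int_\Om|\na u|^2dx+\int_{\overline\Om}|u|^2d\mu,\qquad u\in H^1(\Om).
\]
We write $P_t$ for its semigroup, $p(t,x,y)$ for the kernel, and $S(t,x)=\int_\Om p(t,x,y)dy$. Equivalently $S(t,x)=\E_xe^{-A_t}$, where $A_t$ is the additive functional associated with $\mu$ of the reflected Brownian motion $X_t$ generated by $\Delta$.

To describe a perfectly absorbing wall, let $V$ be the closure in $H^1(\Om)$ of the functions supported at a positive distance from $W$. Define $V_\Sigma\subset H^1(\Sigma)$ in the same way on the cross-section $\Sigma=\Om\cap\mathbb S^{d-1}$. Let $\lam_1=\dots=\lam_m<\lam_{m+1}\le\dots$ be the eigenvalues of the form $\int_\Sigma|\na\varphi|^2$ on $V_\Sigma$, with orthonormal eigenfunctions $\varphi_k$. The first eigenspace is stable under $\varphi\mapsto|\varphi|$, so we may take $\varphi_1,\dots,\varphi_m\ge0$. Define $\nu\ge0$ and the functions $H_j$ by
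\[
\nu(\nu+d-2)=\lam_1,\qquad H_j(x)=|x|^\nu\varphi_j(x/|x|),\quad 1\le j\le m.
\]
We assume that the following conditions hold for some $M\ge1$ and $\eps>0$.
\begin{itemize}
\item[(H1)] $\lam_1>0$, and $\int_{\Om\setminus W}d_W^{-2}|w|^2\le M\int_\Om|\na w|^2$ for all $w\in V$.
\item[(H2)] $\mu(B(x,r))\le Mr^{d-1}$ for $x\in\R^d$, $r\le1$, and $\mu(B(x,M))\ge M^{-1}$ for $x\in W$.
\item[(H3)] $d\mu\le Md_W^{-2-\eps}dx$ on $\{d_W>M\}$.
\end{itemize}
Problem \eqref{robin} is the case where $W=\p\Om$ and $\mu$ is $q_j$ times arc length on the $j$-th side.

We first review what is known for absorbing walls. Spitzer \cite{Sp} studied exit times from wedges, and DeBlassie \cite{De} and Ba\~nuelos and Smits \cite{BS} obtained the decay $t^{-\nu/2}$ with its amplitude in general cones by separation of variables. Denisov and Wachtel \cite{DW} extended this to random walks, and Collet, Duarte, Mart\'inez, Prat-Waldron and San Mart\'in \cite{CD} to domains with several conical ends. Particles on a line which are killed at their first meeting are the vicious walkers of Fisher \cite{Fi}. Three walkers with unequal diffusivities were treated by Fisher and Gelfand \cite{FG}.

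One case of killing at a finite rate is classical. If $\mu$ is Lebesgue measure on a solid cone, then $A_t$ is an occupation time. For a start at the vertex, its lower tail was studied by Meyre and Werner \cite{MW} and by Bass and Burdzy \cite{BB}, and Nakayama \cite{Na} found exact asymptotics under conditions on the cone. For identical particles with a contact interaction there are Bethe ansatz formulas, see Tracy and Widom \cite{TW}. For the Robin condition, Kova\v r\'ik and Mugnolo \cite{KM} proved heat kernel estimates on exterior domains, and Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer \cite{BG} proved well-posedness and regularity on a wedge.

The large-time behaviour of \eqref{robin} has remained open. Take $q_1=q_2=q$, and note that $\nu=\pi/\al$. Ye and Grebenkov \cite{YG} conjectured that $S(t,0)$ is of order $(q\sqrt t)^{-\nu}$. Grebenkov \cite{Gr} expressed the amplitude, by formal matching, through a harmonic function $u_\nu$ satisfying the Robin condition with $q=1$ and
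\[
u_\nu(0)=1,\qquad u_\nu=b_\nu r^\nu\sin\nu\theta+o(r^\nu)\quad\hbox{as }r\to\infty.
\]
He found $u_\nu$ for integer $\nu$, when it is a polynomial, and left three problems:
\begin{itemize}
\item[(a)] to prove that $t^{\nu/2}S(t,x)$ converges to the value given by the matching;
\item[(b)] to prove the conjecture $b_\nu=1/\Gamma(1+\nu)$ for every angle;
\item[(c)] to find $u_\nu$ explicitly for every angle.
\end{itemize}
He also predicted the density of the boundary local time near zero, and proposed the case $q_1\ne q_2$ for further study.

In this paper we solve these problems, allowing $q_1\neq q_2$. \emph{Our answer to (a) uses no explicit solution of the Robin problem}, and it holds in the whole setting above. We put $\jb x=1+|x|$ and
\begin{equation}\label{constants}
c_\nu=\f{2^{1-2\nu-d}}{\Gamma(\nu+\f d2)},\qquad \kappa=\f{2^{-\nu}\,\Gamma(\f{\nu+d}2)}{\Gamma(\nu+\f d2)}.
\end{equation}

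\begin{theorem}\label{main}
Assume (H1)--(H3). There are $\del,C>0$ and continuous functions $h_1,\dots,h_m$ on $\overline\Om$, with $0<h_j\le C\jb x^\nu$ and $P_th_j=h_j$ for all $t>0$, such that the following holds. With $h=\sum_j\big(\int_\Sigma\varphi_j\big)h_j>0$,
\begin{equation}\label{main S}
\big|t^{\f\nu2}S(t,x)-\kappa h(x)\big|\le C\jb x^\nu\Big(\f{\jb x}{\sqrt t}\Big)^\del
\end{equation}
for $t\ge4\jb x^2$, and
\begin{equation}\label{main p}
\Big|t^{\nu+\f d2}p(t,x,y)-c_\nu\sum_{j=1}^mh_j(x)h_j(y)\Big|\le C\jb x^\nu\jb y^\nu\Big(\f{\jb x+\jb y}{\sqrt t}\Big)^\del
\end{equation}
for $t\ge8\max(\jb x,\jb y)^2$. Moreover,
\begin{equation}\label{far}
\|R^{-\nu}h_j(R\,\cdot)-H_j\|_{L^2(\Om\cap B(0,1))}\le CR^{-\del},\qquad R\ge1,
\end{equation}
and every measurable $u=O(\jb x^\nu)$ with $P_tu=u$ for all $t>0$ is a linear combination of $h_1,\dots,h_m$.
\end{theorem}

The two main examples are the following.

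\begin{corollary}\label{examples}
(1) Theorem \ref{main} applies to the condition $\p_nu+qu=0$ on any Lipschitz cone, for any measurable $q$ bounded between two positive constants. In this case $m=1$ and $\lam_1$ is the first Dirichlet eigenvalue of $\Sigma$.

(2) Let $N\ge2$ and $D_1,\dots,D_N>0$. For $i<j$ let $v_{ij}\neq0$ be a finite nonnegative measure on $\R$ which has a density $O(|s|^{-2-\eps})$ outside a compact set. Then Theorem \ref{main} applies, in the variables $x_i=\xi_i/\sqrt{D_i}$, to
\[
-\sum_iD_i\p_{\xi_i}^2+\sum_{i<j}v_{ij}(\xi_i-\xi_j)\qquad\hbox{on }\R^N.
\]
If all $D_i$ are equal, then $\nu=N(N-1)/2$. If $N=3$ and $D_2\le\min(D_1,D_3)$, then
\[
\nu=\pi\Big/\arccos\f{D_2}{\sqrt{(D_1+D_2)(D_2+D_3)}}.
\]
\end{corollary}

In (2) the exponent does not depend on the initial order of the particles, whereas for vicious walkers with unequal diffusivities it does.

For the wedge the amplitude is explicit. For $-\al<\arg\zeta<0$ put
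\begin{equation}\label{def g}
g(\zeta)=\exp\Big\{\f1\al\int_0^\infty\Big(\f{\zeta^\nu}{\zeta^\nu-s^\nu}\arctan\f s{q_1}+\f{\zeta^\nu}{\zeta^\nu+s^\nu}\arctan\f s{q_2}\Big)\f{ds}s\Big\}.
\end{equation}
We show in Section 5 that $g$ continues to $-\al-\pi<\arg\zeta<\pi$ on the Riemann surface of the logarithm. Let $\cC$ be the contour which comes from infinity along $\arg s=-\f{3\pi}4$, follows the unit circle counterclockwise, and leaves along $\arg s=\f{3\pi}4$.

\begin{theorem}\label{wedge}
Let $0<\al<2\pi$, $\nu=\pi/\al$ and $q_1,q_2>0$. The function
\begin{equation}\label{def u}
u(z)=\Gamma(1+\nu)\im\Big\{\f{z^\nu}{2\pi i}\int_\cC e^ss^{-\nu-1}g(s/z)\,ds\Big\},\qquad z=re^{i\theta},
\end{equation}
is harmonic in $\Om$, extends to a positive continuous function on $\overline\Om$, and satisfies the boundary conditions in \eqref{robin}. One has $u=r^\nu\sin\nu\theta+o(r^\nu)$ as $r\to\infty$, uniformly in $\theta$, and
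\begin{equation}\label{vertex}
u(0)=\Gamma(1+\nu)(q_1q_2)^{-\nu/2}.
\end{equation}
For $t\ge4\jb x^2$ the solution of \eqref{robin} satisfies
\begin{equation}\label{wedge S}
t^{\nu/2}S(t,x)=\f{2^{2-\nu}\,\Gamma(1+\f\nu2)}{\pi\,\Gamma(1+\nu)}\,u(x)+O\big(\jb x^{\nu+\del}t^{-\del/2}\big).
\end{equation}
In particular,
\[
S(t,0)=\f4\pi\,\Gamma\Big(1+\f\pi{2\al}\Big)(4q_1q_2t)^{-\f\pi{2\al}}\big(1+O(t^{-\del/2})\big).
\]
\end{theorem}

For $q_1=q_2=1$ one has $u_\nu=u/u(0)$, so Theorem \ref{wedge} settles (a), (b) and (c).

A Tauberian theorem turns \eqref{main S} into asymptotics for the distribution function of the boundary local time. The density needs more, and we obtain it by letting the reactivity be complex.

\begin{theorem}\label{density}
Let $\Om$ be a Lipschitz cone and $d\mu=q\,d\sigma$, where $\sigma$ is the surface measure on $\p\Om$ and $q$ is homogeneous of degree zero and bounded between two positive constants. If $X_0=0$, then $A_t$ has the density $t^{-1/2}\varrho(s/\sqrt t)$, where $\varrho$ is real analytic on $(0,\infty)$ and, for some $\del'>0$,
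\[
\varrho(s)=\f{\kappa h(0)}{\Gamma(\nu)}\,s^{\nu-1}\big(1+O(s^{\del'})\big)\qquad\hbox{as }s\to0.
\]
For the boundary local time of a wedge ($q=1$) one has $\kappa h(0)=\pi^{-1}2^{2-\nu}\Gamma(1+\f\nu2)$.
\end{theorem}

Several ideas in the proofs are known from other problems. We split the solution into its leading homogeneous part at the vertex and a remainder, and extract the coefficient by pairing with a dual function, as in the theory of conical points of Kondrat'ev and of Maz'ya and Plamenevskii, see \cite{Ko,KMR}. We follow this coefficient through dyadic scales by a renormalization map of the kind used by Bricmont, Kupiainen and Lin \cite{BKL}. Krej\v ci\v r\'ik and Zuazua \cite{KZ} combined self-similar variables with a Hardy inequality. Our gain of a power from Hardy's inequality follows Davies \cite{Da}. The contour integral \eqref{def u} is of the type used by Peters \cite{Pe} for waves on a sloping beach and by Malyuzhinets \cite{Ma} for impedance wedges.

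We do not try to optimize $\del$ and $\del'$.

\medskip
\noindent{\bf Organization of this paper.} Section 2 lists the notations. In Section 3 we compare the reactive and the absorbing semigroups in operator norm. Section 4 contains the decomposition of the heat kernel and the proofs of Theorem \ref{main} and Corollary \ref{examples}. The wedge is solved in Section 5, and Theorem \ref{density} is proved in Section 6. The standard facts that we quote are collected in the Appendix.

\section{Notations}
\noindent - $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\Om)$. For an operator, $\|\cdot\|$ is its norm on $L^2(\Om)$.\\
\noindent - $Y$ is the space with norm $\|f\|_Y=\|e^{|y|}f\|$, and $\|\cdot\|_Y$ also denotes the operator norm on $Y$. Note that $Y\subset L^1\cap L^2$.\\
\noindent - $\rho=1+d_W$.\\
\noindent - $P^\infty_t$ is the semigroup of the form $\|\na w\|^2$ on $V$, extended by zero on the orthogonal complement of $V$ in $L^2(\Om)$.\\
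\noindent - $U_sf(y)=s^{d+\nu}f(sy)$. With this normalization $(U_sf,H_j)=(f,H_j)$.\\
\noindent - $P^R_t=U_RP_{R^2t}U_R^{-1}$ is the rescaled semigroup, with kernel $R^dp(R^2t,Rx,Ry)$. The same rescaling leaves $P^\infty_t$ unchanged.\\
\noindent - $\Psi_j=c_\nu H_je^{-|y|^2/4}$ and $\Pi f=\sum_{j=1}^m(f,H_j)\Psi_j$. Integration in polar coordinates gives
\begin{equation}\label{integrals}
(\Psi_i,H_j)=\del_{ij},\qquad(\Psi_i,\Psi_j)=2^{-\nu-\f d2}c_\nu\del_{ij},\qquad\int_\Om\Psi_j=\kappa\int_\Sigma\varphi_j.
\end{equation}
In particular $\Pi$ is a bounded projection on $Y$.\\
\noindent - $\cS_\vartheta=\{z\in\C\setminus\{0\}\,|\,|\arg z|\le\vartheta\}$ for $0<\vartheta<\pi$.\\
\noindent - The positive constants $C,c$ depend only on $\Om$, $W$ and $\mu$, unless stated otherwise. Functions are real valued in Sections 3 and 4.

\section{The absorbing limit}
In this section we show that at large times the wall is almost perfectly absorbing, with an error which is a negative power of the time. The first step transfers Hardy's inequality to the form $\cE$.

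\begin{lemma}\label{hardy}
There is $C_0\ge1$ such that $\|u/\rho\|^2\le C_0^2\,\cE(u)$ for $u\in H^1(\Om)$, and $\|w/\rho\|\le C_0\|\na w\|$ for $w\in V$.
\end{lemma}
\begin{proof}
Functions in $V$ vanish almost everywhere on $W$, so the second inequality follows from (H1).

If $\Om\ne\R^d$, extend $u$ to $\R^d$ by the reflection $x_d\mapsto2\Lambda(x')-x_d$. Then $\|\na u\|_{L^2(\R^d)}\le C\|\na u\|$. Let $\{z_i\}$ be a maximal $1$-separated subset of $W$. The balls $B_i=B(z_i,M+3)$ cover $\{d_W\le2\}$ and have bounded overlap. If $u_i$ is the mean of $u$ on $B_i$, Poincar\'e's inequality and Theorem \ref{app trace} give
\[
\int_{B_i}|u-u_i|^2dx+\int_{B_i}|u-u_i|^2d\mu\le C\int_{B_i}|\na u|^2.
\]
Since $\mu(B_i)\ge M^{-1}$, it follows that $u_i^2\le C\int_{B_i}u^2d\mu+C\int_{B_i}|\na u|^2$. Summing over $i$, we obtain
\begin{equation}\label{unit layer}
\int_{\Om\cap\{d_W\le2\}}u^2\le C\cE(u).
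\end{equation}
Let $\chi=\min(1,(d_W-1)_+)$. Then $\chi u\in V$, and $\|\na(\chi u)\|^2\le C\cE(u)$ by \eqref{unit layer}. We apply (H1) to $\chi u$ and \eqref{unit layer} to $(1-\chi)u$.
\end{proof}

\begin{proposition}\label{norm}
There is $\ga>0$ such that $\|P_t-P_t^\infty\|\le Ct^{-\ga}$ for all $t>0$.
\end{proposition}
\begin{proof}
Write $t=R^2$ and $b=\sqrt R$. Both operators are contractions, so we may assume $b>M+3$. Let $\|f\|=\|g\|=1$. Define $u=Jf\in H^1(\Om)$ and $w=J^\infty g\in V$ by
\begin{align}
\cE(u,\psi)+R^{-2}(u,\psi)&=R^{-2}(f,\psi),\qquad\psi\in H^1(\Om),\label{soft}\\
(\na w,\na\psi)+R^{-2}(w,\psi)&=R^{-2}(g,\psi),\qquad\psi\in V.\label{hard}
\end{align}
The operators $J$ and $J^\infty$ are self-adjoint with spectrum in $[0,1]$.

\emph{Step 1: decay near the wall.} Put $\tau=1/(2C_0)$ and $\omega=\big(R/\min(\rho,R)\big)^\tau$. This weight is bounded and Lipschitz, and
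\[
1\le\omega\le1+R/\rho,\qquad|\na\omega|\le\tau\omega/\rho.
\]
Let $K^2=\cE(\omega u)+R^{-2}\|\omega u\|^2$. Taking $\psi=\omega^2u$ in \eqref{soft} and using Lemma \ref{hardy}, we get
\begin{align*}
K^2=R^{-2}(f,\omega^2u)+\|u\na\omega\|^2
&\le R^{-1}\big(R^{-1}\|\omega u\|+\|\omega u/\rho\|\big)+\tau^2\|\omega u/\rho\|^2\\
&\le(1+C_0)R^{-1}K+\tfrac14K^2.
\end{align*}
Hence $K\le C/R$. The same computation applies to $w$, because multiplication by $\omega$ preserves $V$. Therefore
\begin{equation}\label{weighted}
\|\omega u/\rho\|+\|\omega\na u\|+\|\omega w/\rho\|+\|\omega\na w\|\le C/R.
\end{equation}
On the layer $Z=\Om\cap\{d_W\le2b\}$ one has $\rho\le3b\le R$ and $\omega\ge(b/3)^\tau$. So
\begin{equation}\label{layer}
\|u\|_{L^2(Z)}+\|w\|_{L^2(Z)}\le\f{Cb^{1-\tau}}R,\qquad
\|\na u\|_{L^2(Z)}+\|\na w\|_{L^2(Z)}\le\f{Cb^{-\tau}}R.
\end{equation}

\emph{Step 2: the resolvents.} Let $\chi=\min(1,(d_W/b-1)_+)$. We take $\psi=\chi w$ in \eqref{soft} and $\psi=\chi u\in V$ in \eqref{hard}, and subtract:
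\[
(f,\chi w)-(g,\chi u)=R^2\int_\Om\na\chi\cdot(w\na u-u\na w)+R^2\int\chi uw\,d\mu.
\]
By \eqref{layer} the first term on the right is $O(b^{-2\tau})$. On the support of $\chi$, (H3) gives $d\mu\le Cb^{-\eps}\rho^{-2}dx$, so the second term is $O(b^{-\eps})$ by \eqref{weighted}. Removing $\chi$ on the left costs $O(b^{-1})$, again by \eqref{layer}. Since $(f,w)-(g,u)=((J^\infty-J)f,g)$ and $b=t^{1/4}$, we conclude that
\[
\|J-J^\infty\|\le Ct^{-\ga},\qquad\ga=\tfrac14\min(2\tau,\eps).
\]

\emph{Step 3: the semigroups.} Choose $\Theta\in C_c^\infty(\R)$ with $\Theta(s)=e^{1-1/s}$ for $0<s\le1$ and $\Theta(s)=0$ for $s\le0$. Then $P_t=\Theta(J)$ and $P^\infty_t=\Theta(J^\infty)$. Fourier inversion and the inequality $\|e^{i\xi J}-e^{i\xi J^\infty}\|\le|\xi|\,\|J-J^\infty\|$ give $\|\Theta(J)-\Theta(J^\infty)\|\le C\|J-J^\infty\|$.
\end{proof}

\section{Decomposition of the heat kernel}
The error $t^{-\ga}$ in Proposition \ref{norm} may be much larger than the survival probability. We therefore use the proposition only to pass from one scale to the next, where it gives a relative error, and these errors are summable.

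For $R>0$ and $s\ge1$ define
\[
T^R_s=U_sP^R_{s^2-1},\qquad T_s=U_sP^\infty_{s^2-1},\qquad v^x_R=U_R\,p(R^2,x,\cdot).
\]
The identity $U_sP^R_{s^2t}=P^{sR}_tU_s$ and the semigroup property give
\begin{equation}\label{cocycle}
T^{sR}_{s'}T^R_s=T^R_{ss'},\qquad T_{s'}T_s=T_{ss'},\qquad v^x_{sR}=T^R_sv^x_R.
\end{equation}

\begin{lemma}\label{one step}
For $R\ge1$ and $2\le s\le4$ one has $\|T_s\|_Y\le C$ and $\|T^R_s-T_s\|_Y\le CR^{-\ga}$.
\end{lemma}
\begin{proof}
Let $3\le t\le15$. Proposition \ref{norm} and scaling give $\|P^R_t-P^\infty_t\|\le CR^{-2\ga}$. The Gaussian bound \eqref{gauss} is invariant under scaling. Hence $P^R_t$, and also its limit $P^\infty_t$, is dominated by a Gaussian convolution independent of $R$. These operators are thus uniformly bounded on $Y$. It remains to note that, by the Cauchy--Schwarz inequality,
\[
\|U_sf\|_Y\le C\|e^{|y|/2}f\|\le C\|f\|^{1/2}\|f\|_Y^{1/2}.\qedhere
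\]
\end{proof}

\subsection{The leading part for an absorbing wall}
Define $\nu'>\nu$ by $\nu'(\nu'+d-2)=\lam_{m+1}$, and let $\beta=\min(1,\nu'-\nu)$.

\begin{lemma}\label{leading}
For $s\ge2$ one has $\|T_s-\Pi\|_Y\le Cs^{-\beta}$ and $T_s\Pi=\Pi$.
\end{lemma}
\begin{proof}
If $w\in V$, then $w(r\,\cdot)\in V_\Sigma$ for almost every $r$. So $w=\sum_kw_k(r)\varphi_k$, and
\[
\|\na w\|^2=\sum_k\int_0^\infty\big(|w_k'|^2+\lam_kr^{-2}|w_k|^2\big)r^{d-1}dr.
\]
Conversely, $a(r)\varphi_k\in V$ for $a\in C_c^\infty(0,\infty)$, and such $a$ are dense for each radial form because $\lam_k>0$. Thus $P^\infty_t$ is the direct sum of the radial semigroups of Theorem \ref{app bessel}. The weight of $Y$ is radial, so it suffices to estimate each mode, uniformly in $k$.

For $n\in\{\nu,\nu'\}$ put
\[
\Phi_n(z)=\Gamma(n+\tfrac d2)(2/z)^{n+\f d2-1}I_{n+\f d2-1}(z).
\]
Its Taylor coefficients are nonnegative and at most those of $\cosh z$. So $\Phi_n(0)=1$ and $0\le\Phi_n,\Phi_n'\le e^z$ for $z\ge0$. Let $a=s^2/(s^2-1)\in(1,\f43]$. On a mode with exponent $n$, the kernel of $T_s$ with respect to $r'^{\,d-1}dr'$ is
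\[
c_ns^{\nu-n}(rr')^nG_n(a,r,r'/s),\qquad
G_n(a,r,\xi)=a^{n+\f d2}e^{-\f a4(r^2+\xi^2)}\Phi_n\Big(\f{ar\xi}2\Big),
\]
with $c_n$ as in \eqref{constants}. For $1\le a\le\f43$ and $0\le\xi\le r'/2$ we have
\begin{equation}\label{G bound}
G_n+|\p_aG_n|+|\p_\xi G_n|\le C(1+r+\xi)^2e^{-\f14(r-\xi)^2}\le C(1+r+r')^2e^{-\f32r+\f34r'}.
\end{equation}
A kernel bounded by a polynomial times $e^{-\f32r+\f34r'}$ is Hilbert--Schmidt for the weight of $Y$, since multiplication by $e^{r-r'}$ leaves the factor $e^{-r/2-r'/4}$.

For $k\le m$ the kernel of $\Pi$ is $c_\nu(rr')^\nu G_\nu(1,r,0)$. As $|a-1|+r'/s\le C(1+r')/s$, the mean value theorem and \eqref{G bound} show that $T_s-\Pi$ has norm $O(s^{-1})$ on these modes.

For $k>m$ the projection $\Pi$ vanishes. Since $I_b(z)$ decreases in $b$, the kernel of $T_s$ lies between $0$ and the kernel with $n=\nu'$. Its norm is therefore $O(s^{\nu-\nu'})$, uniformly in $k$. Both operators vanish on functions orthogonal to all modes. This proves the estimate. Letting $s'\to\infty$ in $T_sT_{s'}=T_{ss'}$ gives $T_s\Pi=\Pi$.
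\end{proof}

\subsection{Iteration over dyadic scales}
The next lemma is a discrete form of Levinson's argument in asymptotic integration.

\begin{lemma}\label{product}
Let $B_0,B_1,\dots$ be operators on $Y$ with $\|B_k-T_2\|_Y\le\eps_02^{-\ga_1k}$, where $\ga_1>0$ and $\eps_0\le C_1$. Put $M_n=B_{n-1}\cdots B_0$, $M_0=Id$ and $\del=\f12\min(\beta,\ga_1)$. Then there is an operator $M_\infty=\Pi M_\infty$ with
\[
\|M_n-M_\infty\|_Y\le C2^{-\del n},\qquad\|M_\infty-\Pi\|_Y\le C\eps_0,
\]
where $C$ depends also on $C_1$ and $\ga_1$.
\end{lemma}
\begin{proof}
With $E_k=B_k-T_2$ one has
\[
M_n=T_2^n+\sum_{k<n}T_2^{n-1-k}E_kM_k.
\]
The powers $T_2^n=T_{2^n}$ are uniformly bounded by Lemma \ref{leading}, and $\sum_k\|E_k\|_Y\le C\eps_0$. The discrete Gronwall inequality gives $\sup_n\|M_n\|_Y\le C$. Hence $M_\infty=\Pi+\sum_{k\ge0}\Pi E_kM_k$ is well defined and $\|M_\infty-\Pi\|_Y\le C\eps_0$. Finally,
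\[
M_n-M_\infty=(T_2^n-\Pi)+\sum_{k<n}(T_2^{n-1-k}-\Pi)E_kM_k-\sum_{k\ge n}\Pi E_kM_k,
\]
and the norm of the right side is at most $C(n+1)2^{-2\del n}$.
\end{proof}

From now on $\del=\f12\min(\beta,\ga)$.

\begin{proposition}\label{decomposition}
For each $R\ge1$ there is an operator $\Pi^R=\Pi\,\Pi^R$ on $Y$ such that
\[
\|T^R_s-\Pi^R\|_Y\le Cs^{-\del}\quad(s\ge2),\qquad\|\Pi^R-\Pi\|_Y\le CR^{-\ga}.
\]
\end{proposition}
\begin{proof}
Take $B_k=T_2^{2^kR}$. By Lemma \ref{one step}, Lemma \ref{product} applies with $\eps_0=CR^{-\ga}$ and $\ga_1=\ga$. We set $\Pi^R=M_\infty$. Write $s=2^ns'$ with $n\ge0$ and $2\le s'\le4$. By \eqref{cocycle} and Lemma \ref{one step},
\[
T^R_s=T_{s'}^{2^nR}M_n=T_{s'}\Pi^R+O(2^{-\del n}),
\]
and $T_{s'}\Pi^R=\Pi^R$ by Lemma \ref{leading}.
\end{proof}

\subsection{The harmonic functions and the asymptotics}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the coefficients.} Fix $x\in\overline\Om$ and put $R_0=\jb x$. By \eqref{gauss},
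\[
0\le v^x_{R_0}(y)\le CR_0^\nu e^{-c|y-x/R_0|^2},
\]
so $\|v^x_{R_0}\|_Y\le C\jb x^\nu$. Define the numbers $h_j(x)$ by $\Pi^{R_0}v^x_{R_0}=\sum_jh_j(x)\Psi_j$. Then $|h_j(x)|\le C\jb x^\nu$. By \eqref{cocycle} and Proposition \ref{decomposition},
\begin{equation}\label{key}
\Big\|v^x_R-\sum_{j=1}^mh_j(x)\Psi_j\Big\|_Y\le C\jb x^\nu\Big(\f{\jb x}R\Big)^\del,\qquad R\ge2\jb x.
\end{equation}
A change of variables and the semigroup property give
\[
S(R^2,x)=R^{-\nu}\int_\Om v^x_R,\qquad p(2R^2,x,y)=R^{-2\nu-d}(v^x_R,v^y_R).
\]
Together with \eqref{key} and \eqref{integrals}, these identities prove \eqref{main S} and \eqref{main p}.

\emph{Step 2: invariance.} One has $(v^x_R,H_j)=P_{R^2}H_j(x)$. So \eqref{key} shows that
\begin{equation}\label{h limit}
h_j=\lim_{t\to\infty}P_tH_j\quad\hbox{locally uniformly on }\overline\Om.
\end{equation}
Hence $h_j$ is continuous and nonnegative. We also have $P_tH_j(x)\le C\jb x^{\nu+d}$ for all $t\ge1$. This follows from \eqref{key} if $t\ge4\jb x^2$, and otherwise from $p(t,x,y)\le Ce^{-c|x-y|^2/\jb x^2}$. Letting $t\to\infty$ in $P_sP_tH_j=P_{s+t}H_j$, we get $P_sh_j=h_j$ by dominated convergence.

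\emph{Step 3: behaviour at infinity.} Let $f\in L^2(\Om)$ be supported in $B(0,1)$. Then
\[
(T^R_sf,H_j)=(f,P^R_{s^2-1}H_j)=\big(f,R^{-\nu}(P_{R^2(s^2-1)}H_j)(R\,\cdot)\big).
\]
Let $s\to\infty$. By \eqref{h limit} and Proposition \ref{decomposition},
\[
\big(f,R^{-\nu}h_j(R\,\cdot)\big)=(\Pi^Rf,H_j)=(f,H_j)+O(R^{-\ga}\|f\|).
\]
This gives \eqref{far}. In particular $h_j\not\equiv0$. Since $p>0$, we conclude that $h_j=P_1h_j>0$ on $\overline\Om$.

\emph{Step 4: uniqueness.} Let $u=O(\jb x^\nu)$ be invariant. The functions $u_R=R^{-\nu}u(R\,\cdot)$ are $O(\jb y^\nu)$ uniformly in $R\ge1$. By \eqref{key}, for each $x$,
\[
u(x)=(v^x_R,u_R)=\sum_jh_j(x)(\Psi_j,u_R)+o(1)\qquad\hbox{as }R\to\infty.
\]
The numbers $(\Psi_j,u_R)$ are bounded and do not depend on $x$. We finish by passing to a subsequence along which they converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) Take $W=\p\Om$ and $d\mu=q\,d\sigma$. Then $V=H^1_0(\Om)$ and $V_\Sigma=H^1_0(\Sigma)$. The set $\Sigma$ is a connected Lipschitz domain with nonempty exterior, so $\lam_1>0$ and $m=1$. Since $d_W$ is comparable to $x_d-\Lambda(x')$, Hardy's inequality on vertical half-lines gives (H1). Conditions (H2) and (H3) are immediate.

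(2) Take $\Om=\R^N$, and let $W$ be the union of the hyperplanes $W_{ij}=\{\xi_i=\xi_j\}$. We have $d_W^{-2}\le\sum_{i<j}\dist(\cdot,W_{ij})^{-2}$, so Hardy's inequality on the lines normal to each $W_{ij}$ gives the inequality in (H1). Each term of $\mu$ is the product of Lebesgue measure on $W_{ij}$ and a rescaled copy of $v_{ij}$ in the normal direction. This gives (H2) and (H3).

The number $\lam_1>0$ is the least Dirichlet eigenvalue among the cross-sections of the $N!$ chambers. For equal $D_i$, the function $\prod_{i<j}|x_j-x_i|$ is positive and harmonic in each chamber and vanishes on $W$, so $\nu=N(N-1)/2$. For $N=3$, the chamber with particle $j$ between $i$ and $k$ is the product of a line and a wedge of angle $\al_j$, where $\cos\al_j=D_j/\sqrt{(D_i+D_j)(D_j+D_k)}$. Its exponent is $\pi/\al_j$, and $\al_j$ is largest when $D_j$ is smallest.
\end{proof}

\section{The planar wedge}
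We prove Theorem \ref{wedge} in this section. We look for the harmonic function as $\im f$, where $f$ is a superposition of the exponentials $e^{\zeta z}$. The Robin condition on each side then prescribes the argument of the amplitude on a ray, and \eqref{def g} solves this problem.

\subsection{The amplitude function}
\begin{lemma}\label{lemma g}
The function $g$ extends continuously to $-\al-\pi\le\arg\zeta\le\pi$, and holomorphically to the interior of this sector. For $s>0$,
\begin{equation}\label{real}
(q_1-is)\,g(s)\in\R,\qquad(q_2+is)\,g(e^{-i\al}s)\in\R.
\end{equation}
Uniformly in this sector,
\begin{equation}\label{g limits}
\lim_{\zeta\to0}g(\zeta)=1,\qquad\lim_{\zeta\to\infty}\zeta^{-\nu}g(\zeta)=i(q_1q_2)^{-\nu/2}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the sector $-\al\le\arg\zeta\le0$.} The variable $w=\zeta^\nu$ lies in the lower half-plane, and \eqref{def g} reads
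\[
\log g=\mathcal I[b](w):=\f1\pi\int_\R b(x)\Big(\f1x-\f1{x-w}\Big)dx,
\]
where
\[
b(x)=\arctan\f{x^{1/\nu}}{q_1}\quad(x\ge0),\qquad b(x)=-\arctan\f{|x|^{1/\nu}}{q_2}\quad(x\le0).
\]
The function $b$ is bounded and locally H\"older continuous, and $b(0)=0$. By Theorem \ref{app plemelj}, $\mathcal I[b]$ is continuous on $\im w\le0$ and vanishes at $0$. Its imaginary part is the Poisson integral of $b$, so it equals $b$ on $\R$. This gives \eqref{real} and the first limit.

For the second limit, let $b_0$ be equal to $\f\pi2$ for $x>q_1^\nu$, to $-\f\pi2$ for $x<-q_2^\nu$, and to $0$ in between. With principal branches,
\[
\mathcal I[b_0](w)=\tfrac12\log(1-q_1^{-\nu}w)+\tfrac12\log(1+q_2^{-\nu}w).
\]
As $\arg(-w)=\arg w+\pi$, we get $w^{-1}e^{\mathcal I[b_0](w)}\to i(q_1q_2)^{-\nu/2}$ when $w\to\infty$. The substitution $x=1/y$ gives
\[
\mathcal I[b-b_0](w)=\f1\pi\int_\R\f{(b-b_0)(1/y)}{y-1/w}\,dy.
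\]
This density is H\"older continuous near $y=0$, vanishes at $y=0$, and is $O(|y|^{-1/\nu})$ at infinity. By Theorem \ref{app plemelj} again,
\[
\lim_{w\to\infty}\mathcal I[b-b_0](w)=\f1\pi\int_\R(b-b_0)\f{dx}x
=\f1\al\sum_{j=1}^2\int_0^\infty\Big(\arctan\f s{q_j}-\f\pi2\mathbf 1_{s>q_j}\Big)\f{ds}s.
\]
\emph{Both integrals on the right vanish}, because the bracket changes sign under $s\mapsto q_j^2/s$. This proves the second limit.

\emph{Step 2: continuation.} By \eqref{real} and the Schwarz reflection principle, $g$ continues across the two rays according to
\begin{align*}
g(\zeta)&=\f{q_1+i\zeta}{q_1-i\zeta}\;\overline{g(\bar\zeta)},&&0\le\arg\zeta\le\pi,\\
g(e^{-i\al}\zeta)&=\f{q_2-i\zeta}{q_2+i\zeta}\;\overline{g(e^{-i\al}\bar\zeta)},&&-\pi\le\arg\zeta\le0,
\end{align*}
as far as the right sides are defined. In these ranges the two fractions have no poles. They tend to $1$ at zero and to $-1$ at infinity. If $g$ is known for $-\al-\vartheta\le\arg\zeta\le\vartheta$, the formulas extend it to the same sector with $\min(\pi,\vartheta+\al)$ in place of $\vartheta$. Each step preserves \eqref{g limits}; for the second formula we use $e^{-i\al\nu}=-1$. Finitely many steps reach $\vartheta=\pi$.
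\end{proof}

\subsection{The harmonic function}
Put
\[
f(z)=\Gamma(1+\nu)\f{z^\nu}{2\pi i}\int_\cC e^ss^{-\nu-1}g(s/z)\,ds,
\]
so that $u=\im f$. By Lemma \ref{lemma g}, $|g(\zeta)|\le C(1+|\zeta|^\nu)$, and $f$ is holomorphic for $-\f\pi4<\arg z<\al+\f\pi4$. Recall Hankel's formula $\f1{2\pi i}\int_\cC e^ss^{-a}ds=1/\Gamma(a)$. With \eqref{g limits} and dominated convergence it gives, uniformly for $0\le\arg z\le\al$,
\[
\lim_{z\to\infty}z^{-\nu}f(z)=1,\qquad\lim_{z\to0}f(z)=i\,\Gamma(1+\nu)(q_1q_2)^{-\nu/2}.
\]
So $u$ is harmonic in $\Om$ and continuous on $\overline\Om$, it has the stated behaviour at infinity, and \eqref{vertex} holds.

We check the boundary conditions. For $|\arg z|<\f\pi4$, the substitution $s=\zeta z$ and a deformation of the contour give
\[
f(z)=\f{\Gamma(1+\nu)}{2\pi i}\int_\cC e^{\zeta z}\f{g(\zeta)}{\zeta^{\nu+1}}d\zeta,\qquad
\tilde f(z):=f(e^{i\al}z)=-\f{\Gamma(1+\nu)}{2\pi i}\int_\cC e^{\zeta z}\f{g(e^{-i\al}\zeta)}{\zeta^{\nu+1}}d\zeta.
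\]
Hence $q_1f-if'$ and $q_2\tilde f+i\tilde f'$ are given by the same integrals with the amplitudes $(q_1-i\zeta)g(\zeta)$ and $(q_2+i\zeta)g(e^{-i\al}\zeta)$. By \eqref{real} these amplitudes commute with complex conjugation. As $\cC$ is symmetric, both functions are real for $z>0$. Taking imaginary parts, we find
\[
q_1u-r^{-1}\p_\theta u\,|_{\theta=0}=0,\qquad q_2u+r^{-1}\p_\theta u\,|_{\theta=\al}=0,
\]
which are the conditions in \eqref{robin}.

\subsection{Identification of the amplitude}
\begin{lemma}\label{classical}
Let $u\in C(\overline\Om)\cap C^1(\overline\Om\setminus\{0\})$ be harmonic in the wedge and of polynomial growth, and let it satisfy the boundary conditions in \eqref{robin}. Then $P_tu=u$ for all $t>0$.
\end{lemma}
\begin{proof}
Green's formula gives $\cE(u,\psi)=0$ for $\psi\in H^1(\Om)$ with compact support in $\overline\Om\setminus\{0\}$. With $\psi=\chi^2u$ we get $\|\chi\na u\|\le2\|u\na\chi\|$. In the plane the vertex can be cut off with $\|\na\chi\|$ bounded. So $u\in H^1(\Om\cap B(0,n))$, with a norm growing polynomially in $n$. A point has zero capacity, and therefore $\cE(u,\psi)=0$ for all $\psi\in H^1(\Om)$ with bounded support.

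Let $\chi_n(x)=\chi_1(x/n)$, where $\chi_1$ is smooth, radial, compactly supported and equal to $1$ on $B(0,1)$. Since $\na\chi_n$ is tangent to $\p\Om$, an integration by parts gives
\[
\cE(\chi_nu,\psi)=(f_n,\psi)\quad\hbox{for all }\psi\in H^1(\Om),\qquad f_n=-2\na\chi_n\cdot\na u-u\Delta\chi_n.
\]
Thus $\chi_nu-P_t(\chi_nu)=\int_0^tP_sf_n\,ds$. The function $f_n$ vanishes on $B(0,n)$ and $\|f_n\|$ grows at most polynomially. By \eqref{gauss} the right side tends to zero locally uniformly, while the left side tends to $u-P_tu$.
\end{proof}

For the wedge $m=1$ and $\varphi_1=\sqrt{2/\al}\,\sin\nu\theta$. By Lemma \ref{classical} and Theorem \ref{main}, every classical solution of size $O(\jb x^\nu)$ is a multiple of $h_1$. This shows that the function $u_\nu$ of the Introduction is unique. For the function \eqref{def u}, comparison with \eqref{far} gives $h_1=\sqrt{2/\al}\,u$. Hence $u>0$ and
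\[
h=\Big(\int_0^\al\varphi_1\,d\theta\Big)h_1=\f2\al\cdot\f2\nu\,u=\f4\pi\,u.
\]
For $d=2$ one has $\kappa=2^{-\nu}\Gamma(1+\f\nu2)/\Gamma(1+\nu)$, so \eqref{main S} becomes \eqref{wedge S}. The proof of Theorem \ref{wedge} is complete.

\begin{remark}
For $\al=\f\pi2$ the function is $u=2(y+q_1^{-1})(x+q_2^{-1})$ with $z=x+iy$, in agreement with \eqref{vertex}. For $\nu=\f23,\f43,\f32$ the finite element values of $b_\nu$ in \cite{Gr} are $1.1080$, $0.8393$, $0.7518$, while $1/\Gamma(1+\nu)$ equals $1.1077$, $0.8399$, $0.7523$.
\end{remark}

\section{The density of the boundary local time}
We now work under the assumptions of Theorem \ref{density}. The function
\[
F(z)=\E_0e^{-zA_1}
\]
is entire by Theorem \ref{app kernel}. By scaling, $A_t$ has the law of $\sqrt t\,A_1$, so $F(R)=S(R^2,0)$ for $R>0$. Our aim is to extend the asymptotics of $F$ to a sector wider than a half-plane.

\subsection{Complex reactivity}
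Integration along vertical half-lines gives
\begin{equation}\label{vertical}
\int_{\R^{d-1}}\sup_{x_d>\Lambda(x')}|u(x',x_d)|^2dx'\le2\|u\|\,\|\na u\|.
\end{equation}
In particular $\int|u|^2d\mu\le C\|u\|\|\na u\|$. So for every $z\in\C$ the form $\|\na u\|^2+z\int|u|^2d\mu$ is closed and sectorial on $H^1(\Om)$. Let $L_z$ be its operator and $Q^z_t=e^{-tL_z}$. By Theorem \ref{app kato}, $Q^z_t$ is entire in $z$. Since $q$ is homogeneous, $Q^R_t=P^R_t$ for $R>0$.

\begin{lemma}\label{sector}
There is $\eta\in(0,\f12)$ such that $\|Q^z_t\|\le C$ for all $t>0$ and $z\in\cS_{\pi/2+\eta}$.
\end{lemma}
\begin{proof}
We claim that for small $\eta$,
\begin{equation}\label{resolvent}
|\lam|\,\|u\|\le C\|(\lam+L_z)u\|,\qquad\lam,z\in\cS_{\pi/2+\eta}.
\end{equation}
By scaling we may assume $|\lam|=1$. Let $(\lam+L_z)u=f$, and put
\[
a=\|\na u\|^2,\quad b=\|u\|^2,\quad k=|z|\int|u|^2d\mu,\quad e=\|f\|\,\|u\|.
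\]
Then $a+\lam b+\f z{|z|}k=(f,u)$. The modulus gives $k\le a+b+e$, and the real part gives $a\le e+\eta(b+k)$. Hence
\begin{equation}\label{a small}
a\le3e+4\eta b.
\end{equation}
Next we test the equation with $\chi u$, where $\chi=\min(1,x_d-\Lambda(x'))$. There is no boundary term, so $\int\chi|u|^2\le e+a+C\sqrt{ab}$. By \eqref{vertical}, $\int(1-\chi)|u|^2\le2\sqrt{ab}$. Adding the two bounds gives $b\le C(e+a)$, with $C$ independent of $\eta$. For small $\eta$, \eqref{a small} now yields $b\le Ce$, which is \eqref{resolvent}.

For fixed $z$ the operator $\lam+L_z$ is invertible when $\lam>0$ is large. By \eqref{resolvent} and connectedness it is invertible for all $\lam\in\cS_{\pi/2+\eta}$, and the inverse has norm at most $C/|\lam|$. The lemma follows from Theorem \ref{app kato}.
\end{proof}

\begin{lemma}\label{PL}
Let $\psi$ be continuous on $\cS_\vartheta$ and holomorphic inside, with $|\psi|\le1$. If $|\psi(r)|\le\eps_0r^{-a}$ for all $r>0$, then
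\[
|\psi(z)|\le\big(\eps_0|z|^{-a}\big)^{1-|\arg z|/\vartheta},\qquad z\in\cS_\vartheta.
\]
\end{lemma}
\begin{proof}
On the strip $0\le y\le\vartheta$ the function $\log|\psi(e^{x\pm iy})|-(1-y/\vartheta)(\log\eps_0-ax)$ is subharmonic. It is nonpositive on both edges and at most $C(1+|x|)$ inside. By the Phragm\'en--Lindel\"of principle it is nonpositive.
\end{proof}

\begin{proposition}\label{F sector}
There is $\del'>0$ such that $|z^\nu F(z)-\kappa h(0)|\le C|z|^{-\del'}$ for $z\in\cS_{\pi/2+\eta/4}$ with $|z|\ge1$.
\end{proposition}
\begin{proof}
Let $\cS'=\{z\,|\,|z|>1,\ |\arg z|<\f\pi2+\f\eta2\}$.

\emph{Step 1: one scale.} Let $f,g$ be unit vectors of $L^2(\Om)$ supported in two unit lattice cubes at distance $l$. Put $\psi(z)=((Q^z_3-P^\infty_3)f,g)$. By Lemma \ref{sector}, $|\psi|\le C$ on $\cS_{\pi/2+\eta}$. For $r>0$, Proposition \ref{norm} gives $|\psi(r)|\le Cr^{-2\ga}$, and the Gaussian bound gives $|\psi(r)|\le Ce^{-2cl^2}$. Hence $|\psi(r)|\le Cr^{-\ga}e^{-cl^2}$. By Lemma \ref{PL} there are $\ga_1,c_1>0$ with
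\[
|\psi(z)|\le C|z|^{-\ga_1}e^{-c_1l^2},\qquad z\in\cS'.
\]
The weight $e^{|y|}$ changes by a factor at most $Ce^l$ between the two cubes. So Schur's test over the cubes gives $\|Q^z_3-P^\infty_3\|_Y\le C|z|^{-\ga_1}$. The operators $B(z)=U_2Q^z_3$ therefore satisfy
\begin{equation}\label{B close}
\|B(z)-T_2\|_Y\le C|z|^{-\ga_1},\qquad z\in\cS'.
\end{equation}
They are holomorphic on $\cS'$ as operators on $Y$, since they are uniformly bounded and their matrix elements between compactly supported functions are holomorphic.

\emph{Step 2: all scales.} Let $p^N$ be the Neumann heat kernel, and put
\[
v^\zeta(y)=p^N(1,0,y)\,\E_0\big[e^{-\zeta A_1}\,\big|\,X_1=y\big].
\]
The function $e^{2|y|}p^N(1,0,y)$ is bounded, and $A_1$ has all exponential moments. By Jensen's inequality, $\zeta\mapsto v^\zeta$ is then an entire function with values in $Y$. For real $\zeta>1$, we apply \eqref{cocycle} to the measure $\zeta\mu$ and obtain
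\begin{equation}\label{F product}
F(2^n\zeta)=\E_0e^{-\zeta A_{4^n}}=2^{-n\nu}\int_\Om B(2^{n-1}\zeta)\cdots B(\zeta)\,v^\zeta\,dy.
\end{equation}
By analytic continuation \eqref{F product} holds for $\zeta\in\cS'$. By \eqref{B close} and Lemma \ref{product}, the products are bounded on $Y$ uniformly in $n$ and $\zeta$. Every $z\in\cS'$ has the form $2^n\zeta$ with $1<|\zeta|\le2$. Thus $z^\nu F(z)$ is bounded on $\cS'$, and so on $\cS_{\pi/2+\eta/2}$.

By \eqref{main S}, $|r^\nu F(r)-\kappa h(0)|\le Cr^{-\del}$ for $r\ge2$, and this is trivial for $0<r<2$. A second application of Lemma \ref{PL} finishes the proof.
\end{proof}

\subsection{Inversion of the Laplace transform}
\begin{proof}[Proof of Theorem \ref{density}]
Let $\cC'$ consist of the two rays $\arg z=\pm(\f\pi2+\f\eta4)$, oriented upwards, and define
\[
\varrho(s)=\f1{2\pi i}\int_{\cC'}e^{sz}F(z)\,dz,\qquad s>0.
\]
This function is real analytic. On $\cC'$ and to its right one has $|F(z)|\le C(1+|z|)^{-\nu}$. So for $\zeta>0$ the theorems of Fubini and Cauchy give
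\[
\int_0^\infty e^{-\zeta s}\varrho(s)\,ds=\f1{2\pi i}\int_{\cC'}\f{F(z)}{\zeta-z}\,dz=F(\zeta).
\]
By uniqueness of the Laplace transform, $\varrho$ is the density of $A_1$.

For $s\le1$ we replace the part of $\cC'$ in $|z|<1/s$ by the arc of $|z|=1/s$ through the positive axis. On the new contour $F(z)=\kappa h(0)z^{-\nu}+O(|z|^{-\nu-\del'})$ by Proposition \ref{F sector}. Hankel's formula gives
\[
\varrho(s)=\f{\kappa h(0)}{\Gamma(\nu)}s^{\nu-1}+O(s^{\nu-1+\del'}).
\]
The density of $A_t$ follows by scaling, and the value of $\kappa h(0)$ for the wedge comes from Theorem \ref{wedge}.
\end{proof}

\begin{remark}
By scaling, the first time at which $A_t$ exceeds a level $a>0$ has the density $\f a2t^{-3/2}\varrho(a/\sqrt t)$. As $t\to\infty$ this is asymptotic to $\f{\kappa h(0)}{2\Gamma(\nu)}a^\nu t^{-1-\nu/2}$. For the wedge it is the first-crossing law from the vertex predicted in \cite{Gr}.
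\end{remark}

\section{Appendix: Some known results}
Functions in $H^1$ are identified with their quasi-continuous representatives.

\begin{theorem}[see {\cite[Section 1.4]{Mz}}]\label{app trace}
If $\mu(B(x,r))\le Mr^{d-1}$ for all $x\in\R^d$ and $r\le1$, then $\int|u|^2d\mu\le C(d,M)\|u\|^2_{H^1(\R^d)}$.
\end{theorem}

\begin{theorem}[see \cite{Ar}, {\cite[Sections 5.1 and 6.1]{FOT}}]\label{app kernel}
Let $\Om$ be $\R^d$ or a Lipschitz cone, and let the measure $\mu$ on $\overline\Om$ be as in Theorem \ref{app trace}. Then $P_tf(x)=\E_x[e^{-A_t}f(X_t)]$ has a symmetric kernel which is continuous on $(0,\infty)\times\overline\Om\times\overline\Om$, and
\begin{equation}\label{gauss}
0<p(t,x,y)\le p^N(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},
\end{equation}
where $p^N$ is the Neumann heat kernel. Moreover $\sup_x\E_xe^{aA_1}<\infty$ for all $a>0$.
\end{theorem}

We recall how this standard statement is obtained. Flattening $\p\Om$ and reflecting turns the Neumann problem into a uniformly parabolic equation in divergence form on $\R^d$. So $p^N$ is continuous and satisfies Aronson's two-sided bounds. Let $G=t^{-d/2}e^{-c|x-y|^2/t}$. Completing the square and using the bound on $\mu$ gives, for $0<s<t\le1$,
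\[
\int G(t-s,x,z)G(s,z,y)\,d\mu(z)\le C\Big(\f t{s(t-s)}\Big)^{1/2}G(t,x,y).
\]
Hence for small $t$ the Duhamel series converges to a continuous kernel with $|p-p^N|\le C\sqrt t\,G$. This kernel is positive for $|x-y|\le\sqrt t$, and the semigroup property extends continuity and positivity to all $t,x,y$. The last assertion is Khas'minskii's lemma, since $\E_xA_t\le C\sqrt t$ for $t\le1$.

\begin{theorem}[see \cite{Ch}, {\cite[Section 10.37]{NIST}}]\label{app bessel}
Let $n>0$. The Friedrichs extension of $-\p_r^2-\f{d-1}r\p_r+\f{n(n+d-2)}{r^2}$ in $L^2(\R^+,r^{d-1}dr)$ has the heat kernel
\[
\f1{2t}(rr')^{1-\f d2}e^{-\f{r^2+r'^2}{4t}}I_{n+\f d2-1}\Big(\f{rr'}{2t}\Big).
\]
For fixed $z>0$ the modified Bessel function $I_b(z)$ is positive and decreasing in $b\ge0$.
\end{theorem}

\begin{theorem}[Plemelj--Privalov, see \cite{Mu}]\label{app plemelj}
Let $b(x)/(1+|x|)$ be integrable on $\R$, and let $b$ be H\"older continuous near $x_0$. Then $\int_\R b(x)(x-w)^{-1}dx$ extends continuously from $\im w<0$ to the real points near $x_0$. If $b(x_0)=0$, its value at $x_0$ is $\int_\R b(x)(x-x_0)^{-1}dx$.
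\end{theorem}

\begin{theorem}[see {\cite[Chapters VII and IX]{Ka}}]\label{app kato}
If closed sectorial forms with a common dense domain depend holomorphically on $z$, then so do their semigroups at each time $t>0$. If a closed densely defined operator $L$ satisfies $\|(\lam+L)^{-1}\|\le K/|\lam|$ on $\cS_{\pi/2+\eta}$, then $\|e^{-tL}\|\le C(K,\eta)$ for all $t>0$.
\end{theorem}

\end{document}
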